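# Doubly robust, rate-adaptive inference for a concave dose-response curve and its optimal dose

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference for the dose-response curve of a continuous treatment, and for the dose that maximizes it, from observational data. We assume that the curve is concave and estimate it by projecting a cross-fitted, doubly robust estimator of its primitive. We derive the limit process of this estimator at any point where the curve leaves its tangent at a regularly varying rate of index $q>1$. We then construct confidence intervals for the optimal dose and for the value and slope of the curve. Their coverage converges to the nominal level and their lengths adapt to the local rate, without knowledge of $q$ and without a bandwidth. At a quadratic peak, the interval for the optimal dose tolerates a product of smooth nuisance errors of order $o_p(n^{-1/5})$, in place of the usual $o_p(n^{-2/5})$.

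## 1 Introduction

When a treatment can be given in varying amounts, the practical question is often how much to give. The relevant causal parameter is the maximizer of the mean counterfactual outcome as a function of the dose. We call this function the *dose-response curve* and its maximizer the *optimal dose*.

Inference for the optimal dose is difficult for two reasons. First, confounding has to be removed using estimated nuisance functions. Second, the rate at which the dose can be located depends on how flat the curve is at its peak, and this is unknown.

Kernel methods address the first difficulty (Flores, 2007; Kennedy et al., 2017; Takatsu and Westling, 2025; Zhang and Chen, 2025). They require a bandwidth and a presumed degree of smoothness. Shape constraints can replace the bandwidth. For monotone curves, Westling et al. (2020) obtained a doubly robust limit theory, and Doss (2025) gave likelihood ratio intervals that adapt over a range of flatness levels. Monotonicity excludes an interior peak, however, whereas concavity describes diminishing and eventually negative returns.

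For concave curves, the closest work is that of Doss and VandenBerg (2026), whose adaptive confidence bands have optimal widths up to logarithmic factors. Without confounding, Deng et al. (2023) obtained asymptotically exact intervals for the value, slope and extremum of a convex function, but their critical values depend on the order of flatness. The intervals of Cai et al. (2013, 2024) in Gaussian models are adaptive and uniformly valid, but conservative. Generic methods for unknown rates presuppose a limit law (Bertail et al., 1999) or control of the median bias (Kuchibhotla et al., 2024). For monotone functions, Cattaneo et al. (2024) gave a bootstrap that adapts to flatness.

This leaves open whether a concave dose-response curve admits doubly robust intervals with asymptotically exact coverage and the right order of length when its flatness is unknown. We show that it does. The flatness may be of any real order $q>1$, may include a slowly varying factor, and may have different constants on the two sides of the point. To our knowledge, this generality is new even when the dose is randomized.

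Our interval for the optimal dose is a level set of the fitted curve. The level is determined by a statistic whose order of magnitude does not depend on the rate of convergence, and we calibrate it by refitting with inflated multiplier noise. Inflating the noise is the idea of the numerical bootstrap (Dümbgen, 1993; Hong and Li, 2020). Self-normalization at an unknown rate appears in Romano and Wolf (1999) and Deng et al. (2023). The proofs rest on a local Marshall inequality, a contraction property of the limit problem, and an argument that the limit laws have no atoms.

Our coverage statements hold at each fixed distribution and are not uniform over all concave curves. Kinks ($q=1$) and plateaus are not covered, and we report no simulations.

Section 2 defines the causal parameters and Section 3 the estimator. Section 4 treats consistency. Section 5 gives the limit distribution and the confidence intervals. All proofs are in the supplementary material.

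## 2 Causal setup

### 2.1 Notation

We observe independent copies $Z_1,\dots,Z_n$ of $Z=(X,A,Y)$, where $X$ is a vector of covariates with law $P_X$, $A\in[0,1]$ is the dose, and $Y$ is a real outcome. We write $\mu_0(a,x)$ and $\sigma_0^2(a,x)$ for the conditional mean and variance of $Y$, and $\pi_0(a\mid x)$ for the conditional density of $A$.

The norm $\|\cdot\|_2$ is the $L_2$ norm for Lebesgue measure. For a concave function $f$, $f'$ is the right derivative and $f''$ is the second derivative as a measure. We write $\rightsquigarrow$ for weak convergence, which for processes refers to uniform convergence on compact sets. The process $W$ is a standard two-sided Brownian motion. Constants $C$ may change from line to line.

### 2.2 Causal parameter and its identification

Let $Y^a$ be the outcome under dose $a$, and let $\theta_0(a)=E(Y^a)$.

**Assumption I.**

- (I1) Consistency: $Y=Y^A$.
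- (I2) No unmeasured confounding: $Y^a$ and $A$ are independent given $X$, for each $a$.
- (I3) Positivity: $1/C\le\pi_0\le C$.
- (I4) Concavity: $\theta_0$ is finite and concave on $[0,1]$.

With the usual conventions for continuous treatments (Gill and Robins, 2001), (I1)–(I3) give $\theta_0(a)=\int\mu_0(a,x)\,dP_X(x)$ for almost every $a$. We use them only through this identity and the bounds in (I3). We write $a^*$ for the maximizer of $\theta_0$ and set $\Gamma_0(a)=\int_0^a\theta_0$.

## 3 Estimation

### 3.1 One-step estimator of the primitive

Split the sample into a fixed number $K\ge2$ of equal folds. Let $\hat\mu_k$ and $\hat\pi_k$ be estimators of $\mu_0$ and $\pi_0$ computed without fold $k$. For observation $i$ in fold $k(i)$, let
$$U_i=\frac{Y_i-\hat\mu_{k(i)}(A_i,X_i)}{\hat\pi_{k(i)}(A_i\mid X_i)}.$$
The one-step estimator of $\Gamma_0$ is
$$\Gamma_n(a)=\frac1n\sum_{i=1}^n\Big\{U_i\,1(A_i\le a)+\int_0^a\hat\mu_{k(i)}(s,X_i)\,ds\Big\}.$$
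Taking expectations within each fold, given the other folds, yields
$$\Gamma_n(a)=\Gamma_0(a)+\int_0^ab_n+M_n(a).\tag{1}$$
Here $M_n$ is an average of $K$ conditionally centered empirical processes, and
$$b_n(a)=\frac1K\sum_{k=1}^K\int(\hat\mu_k-\mu_0)(a,x)\Big\{1-\frac{\pi_0(a\mid x)}{\hat\pi_k(a\mid x)}\Big\}\,dP_X(x).$$

### 3.2 Concave projection

Call $\Gamma$ an *input* if $\Gamma(0)=0$ and $d\Gamma$ is the sum of an $L_2$ density and finitely many signed atoms in $(0,1)$. We take inputs right-continuous and set $\Gamma(0-)=0$. Let $\mathcal C$ be the cone of square-integrable concave functions on $(0,1)$, and define
$$\Pi\Gamma=\operatorname*{argmin}_{\theta\in\mathcal C}\Big\{\int_0^1\theta^2-2\int_0^1\theta\,d\Gamma\Big\}.$$
This is the least squares criterion of Groeneboom et al. (2001b), and the following characterization parallels theirs.

**Lemma 1.** *The minimizer $\tilde\theta=\Pi\Gamma$ exists and is unique. Let*
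$$G(a)=\int_0^a\tilde\theta,\qquad F=\Gamma-G,\qquad D(a)=\int_0^aF,\qquad S=\{0,1\}\cup\operatorname{supp}\tilde\theta''.$$
*Then $D\ge0$ on $[0,1]$. At each $a\in S$, $D(a)=0$ and $F(a-)\le0\le F(a)$.*

Our estimator is $\hat\theta_n=\Pi\Gamma_n$. We write $\hat G_n$ for its primitive and $\hat a_n$ for a maximizer, setting $\hat a_n=1/2$ if there is none. Adding $\beta a$ to an input adds the constant $\beta$ to its projection.

## 4 Consistency

**Assumption E.**

- (E1) $E(Y^4\mid A,X)\le C$.
- (E2) $|\hat\mu_k|\le C$ and $\hat\pi_k\ge1/C$ for each $k$.

**Theorem 1.** *Under Assumption I, (E1) and (E2),*
$$\sup_{a\in[0,1]}|\hat G_n(a)-\Gamma_0(a)|=O_p\Big(n^{-1/2}+\int_0^1|b_n|\Big).$$
*If $\int_0^1|b_n|\to_p0$, then $\hat\theta_n\to_p\theta_0$ uniformly on compact subsets of $(0,1)$.*

The condition on $b_n$ holds if either nuisance estimator is consistent in mean square, so $\hat\theta_n$ is doubly robust. No complexity restriction is placed on the nuisance estimators.

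The theorem follows from the next lemma, which is a local form of the Marshall inequality of Dümbgen et al. (2007) and has a similar proof.

**Lemma 2.** *Let $\Gamma=\Gamma_0+N$ be an input, with $G$ and $S$ as in Lemma 1. Let $u<v$ belong to $S$ and let $c\in\mathbb R$. If $|N(a)-c|\le\eta$ and $|N(a-)-c|\le\eta$ on $[u,v]$, then $|G-\Gamma_0-c|\le3\eta$ on $[u,v]$.*

## 5 Limit distribution and confidence intervals

### 5.1 Limit distribution

Fix $a_0\in(0,1)$ at which $\theta_0$ is differentiable, and define
$$\psi(t)=\theta_0(a_0)+\theta_0'(a_0)t-\theta_0(a_0+t),\qquad \rho(h)=\psi(h)+\psi(-h).$$

**Assumption R.** We have $\rho(h)>0$ for small $h>0$. There are $q>1$ and $c_+,c_->0$ such that, for every $t$,
$$\lim_{h\downarrow0}\frac{\psi(ht)}{\rho(h)}=g(t):=c_+t_+^q+c_-t_-^q .$$

This holds with $q=2$ if $\theta_0''(a_0)<0$. It also allows flatter points, non-integer orders and logarithmic factors.

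We fix a small $\ell_0>0$ and redefine $\rho(h)=\rho(\ell_0)$ for $h>\ell_0$. None of our conditions depends on this choice. The local scale $h_n$ is the solution of
$$n\,h_n\,\rho(h_n)^2=1 .$$
If $\rho(h)\asymp h^q$, then $h_n\asymp n^{-1/(2q+1)}$. The procedures below never use $h_n$.

**Assumption E (cont.).**

- (E3) There are bounded functions $\mu_\infty$ and $1/\pi_\infty$ such that, for each $k$,
$$\int\{(\hat\mu_k-\mu_\infty)^2+(1/\hat\pi_k-1/\pi_\infty)^2\}\,dP_X\to_p0$$
uniformly over $a$ near $a_0$. The function $a\mapsto\int\{\sigma_0^2+(\mu_0-\mu_\infty)^2\}\pi_0\pi_\infty^{-2}\,dP_X$ is continuous at $a_0$, with value $\kappa^2>0$ there.
- (E4) There are random variables $\beta_n$ and $\varepsilon_n=o_p(1)$ such that $|b_n(a)-\beta_n|\le\varepsilon_n\,\rho(h_n\vee|a-a_0|)$ for almost every $a$.
- (E5) $\beta_n=o_p(\rho(h_n))$.

To describe the limit, let $w$ be continuous on $\mathbb R$ with $w(0)=0$. We call $(f,D)$ an *invelope pair* for $w$ if $f$ is concave on $\mathbb R$, $D$ is continuously differentiable, and
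$$D\ge0,\qquad D=0\ \text{on }\operatorname{supp}f'',\qquad D'(t)-D'(0)=w(t)-\int_0^t(g+f).\tag{2}$$
For quadratic $g$ and Brownian $w$, the function $f$ is, up to sign and scale, the second derivative of the invelope of Groeneboom et al. (2001a). Even powers appear in Balabdaoui et al. (2009).

Write $\bar w(R)=\sup_{|t|\le R}|w(t)|$. Let $\mathcal W$ be the set of paths with
$$\bar w(R)=O(R)\qquad\text{and}\qquad\liminf_{R\to\infty}\bar w(R)/\sqrt R=0 .$$

**Lemma 3.** *Let $w\in\mathcal W$.*

*(a) For any invelope pair of $w$, $\operatorname{supp}f''$ is unbounded in both directions, and $f(t)/|t|\to-\infty$ as $|t|\to\infty$.*

*(b) If $e\in L_2(\mathbb R)$, and $f_1,f_2$ come from invelope pairs for $w$ and $w+\int_0^\cdot e$, then $\|f_2-f_1\|_2\le\|e\|_2$. In particular, $w$ has at most one invelope pair.*

**Theorem 2.** *Suppose that Assumptions I and R and (E1)–(E4) hold. Almost surely, $\kappa W$ has a unique invelope pair $(f,D)$, and $f$ is affine near $0$. Moreover,*
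$$f_n(t):=\frac{\hat\theta_n(a_0+h_nt)-\theta_0(a_0)-\beta_n-\theta_0'(a_0)h_nt}{\rho(h_n)}\ \rightsquigarrow\ f(t).$$
*Consequently:*

- *$h_n\rho(h_n)^{-1}\{\hat\theta_n'(a_0)-\theta_0'(a_0)\}\rightsquigarrow f'(0)$;*
- *if $a_0=a^*$, then $\hat a_n-a^*=O_p(h_n)$;*
- *if (E5) also holds, then $\rho(h_n)^{-1}\{\hat\theta_n(a_0)-\theta_0(a_0)\}\rightsquigarrow f(0)$.*

We now discuss the conditions. The limits in (E3) need not be the true nuisance functions. Let $r_\mu$ and $r_\pi$ be the suprema over $a$ and $k$ of the $L_2(P_X)$ norms of $\hat\mu_k-\mu_0$ and $1-\pi_0/\hat\pi_k$. By the Cauchy–Schwarz inequality, (E4) and (E5) hold with $\beta_n=0$ if $r_\mu r_\pi=o_p(\rho(h_n))$. When $\theta_0''(a_0)<0$, this is the familiar requirement $o_p(n^{-2/5})$.

Condition (E4) alone is weaker, because a constant bias moves neither the slope nor the peak. Suppose that both errors are continuously differentiable in $a$ as maps into $L_2(P_X)$, with derivative norms at most $r_\mu'$ and $r_\pi'$. Then $|b_n'|\le r_\mu'r_\pi+r_\mu r_\pi'$. Since $\rho(h)/h$ is nondecreasing on $(0,\ell_0]$, (E4) holds with $\beta_n=b_n(a_0)$ whenever
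$$r_\mu'r_\pi+r_\mu r_\pi'=o_p\big(\rho(h_n)/h_n\big).$$
When $\theta_0''(a_0)<0$, the right side is $o_p(n^{-1/5})$. It then suffices that each nuisance error and its derivative be $o_p(n^{-1/10})$.

### 5.2 Construction of confidence intervals

Neither the rate nor the limit law in Theorem 2 is known to the analyst. We remove the rate by using scale-free statistics, and we estimate their laws by resampling.

For the optimal dose, define
$$T_n(a)=n\int_0^1\{\hat\theta_n(s)-\hat\theta_n(a)\}_+^2\,ds .$$
This measures how much of the fitted curve must be cut away to make $a$ a maximizer.

For the value and slope at $a_0$, let $\hat h_n$ be the largest $h\le a_0\wedge(1-a_0)$ such that
$$\Big(\frac nh\Big)^{1/2}\int_{-h}^h\{\hat\theta_n(a_0)-\hat\theta_n(a_0+t)\}\,dt\le1,$$
and put
$$V_{j,n}=(n\hat h_n^{2j+1})^{1/2}\{\hat\theta_n^{(j)}(a_0)-\theta_0^{(j)}(a_0)\},\qquad j=0,1 .$$

The corresponding functionals of the limit process are
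$$T(f)=\int\{f-f(0)\}_+^2,\qquad V_j(f)=\tau(f)^{j+1/2}f^{(j)}(0),$$
where $\tau(f)$ solves
$$B_f(\tau):=\tau^{-1/2}\int_{-\tau}^\tau\{f(0)-f(t)\}\,dt=1 .$$

**Lemma 4.** *For $f$ as in Theorem 2, the laws of $T(f)$, $V_0(f)$ and $V_1(f)$ have no atoms.*

Choose any deterministic sequence $\lambda_n\to\infty$ with $\lambda_n=o(\sqrt n)$, for example $\lambda_n=\log n$, and put $n^*=n/\lambda_n^2$. The critical values are computed as follows.

- (S1) Draw independent standard normal variables $\xi_i$, and form $M_n^*(a)=n^{-1}\sum_i\xi_iU_i1(A_i\le a)$.
- (S2) Compute $\hat\theta_n^*=\Pi(\hat G_n+\lambda_nM_n^*)$. The nuisance functions are not refitted.
- (S3) Compute $T_n^*(\hat a_n)$ and $V_{j,n}^*$ from the formulas above, with $(n^*,\hat\theta_n^*,\hat\theta_n)$ in place of $(n,\hat\theta_n,\theta_0)$.
- (S4) Let $\hat c$ and $\hat c_j$ be the $1-\alpha$ quantiles of $T_n^*(\hat a_n)$ and $|V_{j,n}^*|$ given the data.

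Our intervals are
$$\mathcal I_n^{\rm opt}=\{a:T_n(a)\le\hat c\},\qquad \mathcal I_n^{(j)}=\Big[\hat\theta_n^{(j)}(a_0)\pm\hat c_j\,(n\hat h_n^{2j+1})^{-1/2}\Big].$$
The first is an interval because it is an upper level set of $\hat\theta_n$.

**Theorem 3.** *Suppose that the conditions of Theorem 2 hold, and let $\alpha\in(0,1)$.*

*(a) If $a_0=a^*$, then $P(a^*\in\mathcal I_n^{\rm opt})\to1-\alpha$, and $\mathcal I_n^{\rm opt}$ has length $O_p(h_n)$.*

*(b) $P(\theta_0'(a_0)\in\mathcal I_n^{(1)})\to1-\alpha$, and $\mathcal I_n^{(1)}$ has length $O_p(\rho(h_n)/h_n)$.*

*(c) If (E5) also holds, then $P(\theta_0(a_0)\in\mathcal I_n^{(0)})\to1-\alpha$, and $\mathcal I_n^{(0)}$ has length $O_p(\rho(h_n))$.*

The sequence $\lambda_n$ enters only the critical values. Its admissible range does not depend on the curve, and neither $q$ nor $\kappa$ is estimated.

The next result is a two-point bound of the kind used by Cai et al. (2024). It shows that no interval can be of smaller order than $h_n$ without losing coverage at a nearby concave curve.

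**Proposition 1.** *Suppose that Assumptions I and R hold with $a_0=a^*$, and that $Y-\mu_0(A,X)$ is $N(0,\sigma^2)$ and independent of $(A,X)$. For each $\epsilon\in(0,1)$ there are distributions $Q_n$ satisfying Assumption I with the following property. Any interval $\mathcal J_n$ that covers the optimal dose with asymptotic probability at least $1-\alpha$, both under the true distribution and under $Q_n$, satisfies*
$$\liminf_nP\{\operatorname{length}(\mathcal J_n)\ge\epsilon h_n\}\ge1-2\alpha-C\epsilon^{3/2}.$$

# Supplementary material

## A Tools

### A.1 Concave functions

A concave function $f$ satisfies
$$\frac{f(x)+f(y)}2\le\frac1{y-x}\int_x^yf\le f\Big(\frac{x+y}2\Big).\tag{3}$$
This has the following standard consequences.

- On a compact subinterval of a bounded open interval $J$, both $|f|$ and $|f'|$ are bounded by a constant times the oscillation of a primitive of $f$ on $J$. They are therefore also bounded by a constant times $\|f\|_{L_2(J)}$.
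- Concave functions whose primitives converge uniformly converge locally uniformly.
- Under locally uniform convergence, second derivatives converge vaguely, and first derivatives converge wherever the limit is differentiable.

### A.2 Empirical processes

Let $\mathbb P_n$ be the empirical measure. Suppose that a fixed function $U(Z)$ satisfies $E\{U^21(A\in J)\}\le v|J|$ for all intervals $J\subset[a_0-\ell,a_0+\ell]$. Then
$$E\sup_{|a-a_0|\le\ell}\big|(\mathbb P_n-P)\,U\{1(A\le a)-1(A\le a_0)\}\big|^2\le Cv\ell/n.\tag{4}$$
To see this, symmetrize, order the observations on each side of $a_0$ by their distance from $a_0$, and apply Doob's inequality.

For an input $N$, define
$$\eta_N(\ell)=\sup_{a\in[0,1],\,|a-a_0|\le\ell}\big\{|N(a)-N(a_0)|\vee|N(a-)-N(a_0)|\big\}.$$
Apply (4) within each fold, given the other folds. By Minkowski's inequality, the integral terms in $\Gamma_n$ contribute at most $C\ell^2/n$ to the second moment. Doob's inequality applies directly to $M_n^*$ given the data. Thus
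$$E\,\eta_{M_n}(\ell)^2+E\,\eta_{M_n^*}(\ell)^2\le C\ell/n .\tag{5}$$

We also use the following case of Theorem 2.11.22 of van der Vaart and Wellner (1996). Let $\{\phi_{n,t}:|t|\le R\}$ be pointwise measurable VC classes of bounded index with envelopes $\bar\phi_n$. Suppose that:

- $P\bar\phi_n^2=O(1)$, and $P\bar\phi_n^21(\bar\phi_n>\epsilon\sqrt n)\to0$ for every $\epsilon>0$;
- $P(\phi_{n,s}-\phi_{n,t})^2\le C|s-t|$;
- the covariances converge.

Then $\sqrt n(\mathbb P_n-P)\phi_{n,t}$ converges weakly to the centered Gaussian process with the limiting covariance.

## B Proofs of the main results

### B.1 Proof of Lemma 1

By Section A.1, $|\int\theta\,d\Gamma|\le C\|\theta\|_2$ on $\mathcal C$, so the criterion is bounded below. By the parallelogram law, a minimizing sequence is Cauchy in $L_2$. It therefore also converges locally uniformly, and its limit is a minimizer. Strict convexity gives uniqueness.

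Optimality gives $\int\phi\,dF\le0$ for all $\phi\in\mathcal C$, with equality when $\phi$ is affine or $\phi=\tilde\theta$. Taking $\phi=1$ gives $F(1)=0$. Taking $\phi(s)=-(a-s)_+$ gives $D(a)\ge0$, with $D(0)=D(1)=0$.

Let $\nu=-\tilde\theta''$. For a compact interval $J\subset(0,1)$, put $\phi_J(s)=\int_J(a-s)_+\,d\nu(a)$. Then $\tilde\theta+\phi_J\in\mathcal C$, so
$$\int_JD\,d\nu=\int\phi_J\,dF\le0 .$$
Hence $D=0$ on $\operatorname{supp}\nu$. At these points $D$ has a minimum, which gives $F(a-)\le0\le F(a)$. At $0$ and $1$, $F$ is continuous and vanishes. ∎

### B.2 Proofs of Lemma 2 and Theorem 1

Put $p=\Gamma_0+c-G$, so that $F=p+(N-c)$. The function $p$ is continuous, so the inequalities $F(a-)\le0\le F(a)$ give $|p|\le\eta$ on $S\cap[u,v]$. It remains to treat a component of $[u,v]\setminus S$, which we again call $(u,v)$. On it $\tilde\theta$ is affine, so $p'=\theta_0-\tilde\theta$ is concave.

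Suppose that $p$ attains a minimum below $-\eta$ at $t\in(u,v)$. Then $p'(t)=0$, and $p'>0$ somewhere to the right of $t$. By concavity, $p'$ is nondecreasing on $(u,t]$, so $p$ is convex there. Therefore
$$0\le D(t)=\int_u^tF\le(t-u)\Big\{\frac{\eta+p(t)}2+\eta\Big\},$$
which gives $p(t)\ge-3\eta$.

Similarly, if $p$ attains a maximum above $\eta$ at $t$, then $p$ is concave on $[t,v]$. Therefore
$$0\ge-D(t)=\int_t^vF\ge(v-t)\Big\{\frac{p(t)-\eta}2-\eta\Big\},$$
which gives $p(t)\le3\eta$. This proves Lemma 2.

For Theorem 1, take $u=0$, $v=1$ and $c=0$. Use (1) and (5) for the first assertion, and Section A.1 for the second. ∎

### B.3 Contact points

Define
$$m(\ell)=(\ell\wedge\ell_0)\rho(\ell),\qquad \omega_N(r)=\sup_{\ell\ge r}\frac{\eta_N(\ell)}{m(\ell)} .$$
Assumption R and the convexity of $\psi$ give
$$m(2\ell)\le Cm(\ell)\ \ \text{for all }\ell>0,\qquad m(\ell)\ge(\ell/h)^2m(h)\ \ \text{for }h\le\ell\le\ell_0.\tag{6}$$

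The convergence in Assumption R is locally uniform, and $g$ is not affine on $[1/2,1]$ or on $[-1,-1/2]$. For $\ell_0$ small enough there is therefore $c_0>0$ with the following property.

(Q) For every $\ell\le\ell_0$, on each of the intervals $a_0\pm[\ell/2,\ell]$, the uniform distance from $\Gamma_0$ to the polynomials of degree at most two exceeds $3c_0m(\ell)$.

**Lemma 5.** *Consider the input $\Gamma_0+N$. If $\omega_N(r)\le c_0$ and $r\le\ell\le\ell_0/2$, then $S$ contains points $u\in a_0-[\ell,2\ell]$ and $v\in a_0+[\ell,2\ell]$. Moreover,*
$$|G-\Gamma_0-N(a_0)|\le3\eta_N(2\ell)\quad\text{on }[u,v].$$

*Proof.* Suppose that $a_0+[\ell,2\ell]$ lies in a component $(u',v')$ of the complement of $S$. Put $L=|u'-a_0|\vee|v'-a_0|$ and $L'=L\wedge\ell_0$, so that $L'\ge2\ell$. Then $[u',v']$ contains one of the intervals $a_0\pm[L'/2,L']$.

On $[u',v']$, $G$ is a polynomial of degree at most two. By Lemma 2,
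$$|G-\Gamma_0-N(a_0)|\le3\eta_N(L)\le3c_0m(L')$$
there, contradicting (Q). The other side is symmetric. The final bound is Lemma 2. ∎

### B.4 Proof of Lemma 3

(a) If $f$ were affine on a right half-line, then (2) would give
$$D(t)=-\frac{c_+t^{q+2}}{(q+1)(q+2)}+O(t^3)\qquad(t\to\infty).$$
This is eventually negative because $q>1$. The left side is the same. Hence $S=\operatorname{supp}f''$ is unbounded in both directions.

The proofs of Lemmas 2 and 5 now apply without change. Use $-g$, $w$, $D'$ and $D'-w$ in place of $\theta_0$, $N$, $F$ and $p$, and take $a_0=0$, $\ell_0=\infty$ and $m(\ell)=\ell^{q+1}$. For all large $R$, they show that $S$ meets both intervals $\pm[R,2R]$ and that
$$\sup_{|t|\le R}|D'(t)|\le4\bar w(2R),\qquad\sup_{|t|\le R}D(t)\le CR\,\bar w(2R).\tag{7}$$
By (2) and (7), $\int_0^tf=-\int_0^tg+O(|t|)$. The first inequality in (3) then gives $f(t)\le-c|t|^q+O(1)$ for some $c>0$.

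(b) We use the cut-off energy estimate familiar from obstacle problems. Since $\int_0^te=o(|t|^{1/2})$, both paths belong to $\mathcal W$. Put $\delta=f_2-f_1$ and $\Delta=D_2-D_1$. Then $\Delta''=e-\delta$, and, as measures,
$$\Delta\,\delta''=-D_2f_1''-D_1f_2''\ge0 .$$
Let $\chi(t)=\chi_0(t/R)$, where $0\le\chi_0\le1$ is smooth, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. Then $0\le\int\chi\Delta\,d\delta''=\int(\chi\Delta)''\delta$. Expanding and integrating by parts gives
$$\int\chi\delta^2\le\int\chi e\delta+\int(2\chi'\Delta'+\chi''\Delta)e+2\int\chi''(\Delta')^2+\int\chi'''\Delta\Delta' .$$

Let $\zeta_R$ be the sum of the suprema of the absolute values of the two paths over $[-2R,2R]$. By (7), the last three terms are at most
$$C\big(\zeta_RR^{-1/2}\|e\|_2+\zeta_R^2R^{-1}\big).$$
This tends to zero along a sequence $R\to\infty$. Along that sequence,
$$\int\chi\delta^2\le\|e\|_2\Big(\int\chi\delta^2\Big)^{1/2}+o(1),$$
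which proves the bound. If $e=0$, then $\delta=0$, and $\Delta$ is an affine function that vanishes on $S$. Thus $\Delta=0$. ∎

### B.5 Proof of Theorem 2

Brownian paths belong to $\mathcal W$ almost surely. The growth bound is the strong law. For every $\epsilon>0$, the probability that $\bar W(R)\le\epsilon\sqrt R$ is positive and independent of $R$. Kolmogorov's zero-one law then gives the lim inf condition.

The triples $(f,D,w)$ satisfying (2) with $w\in\mathcal W$ form a Borel set. By Lemma 3, the projection of this set to $w$ is injective. By the Lusin–Souslin theorem, the set $\mathcal W_0$ of paths in $\mathcal W$ that have a pair is Borel, as is the map $\Phi:w\mapsto f$.

We first prove a general statement, which we will also apply to the resampled estimator.

**Lemma 6.** *Let $h=h(n)\to0$, and let $N_n$ be random inputs such that*

- *(N1) $w_n(t):=\{N_n(a_0+ht)-N_n(a_0)\}/m(h)\rightsquigarrow\kappa W(t)$;*
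- *(N2) $\omega_{N_n}(R_nh)\to_p0$ for every $R_n\to\infty$.*

*Define*
$$\tilde f_n(t)=\frac{\Pi(\Gamma_0+N_n)(a_0+ht)-\theta_0(a_0)-\theta_0'(a_0)ht}{\rho(h)}.$$
*Then $\kappa W\in\mathcal W_0$ almost surely, and $(\tilde f_n,w_n)\rightsquigarrow(\Phi(\kappa W),\kappa W)$.*

*Proof.* With $F$ and $D$ from Lemma 1, put
$$D_n(t)=\frac{D(a_0+ht)}{h\,m(h)},\qquad p_n(t)=\frac{F(a_0+ht)}{m(h)}-w_n(t),\qquad g_n(t)=\frac{\psi(ht)}{\rho(h)}.$$
Then
$$D_n\ge0,\qquad D_n=0\text{ on }\operatorname{supp}\tilde f_n'',\qquad D_n'=p_n+w_n,\qquad p_n'=-g_n-\tilde f_n .$$

By (N2), for each $\epsilon>0$ there is $R_0$ such that $\omega_{N_n}(R_0h)\le c_0$ with probability at least $1-\epsilon$ for all large $n$. Work on this event and fix $R\ge R_0$. By Lemma 5, $D_n$ has zeros in both intervals $\pm[R,2R]$, and between them $|p_n|\le3\eta_{N_n}(2Rh)/m(h)$. This bound is $O_p(1)$ by (N1).

Thus $p_n$, $D_n$, $D_n'$ and the primitive of $\tilde f_n$ are bounded in probability on compact sets. By Section A.1, so are $\tilde f_n$ and $\tilde f_n'$. Hence $(\tilde f_n,p_n,D_n,w_n)$ is tight.

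The four displayed relations pass to any weak limit. For the second, write it as $\int\phi D_n\,d\tilde f_n''=0$ for continuous, compactly supported $\phi$, and use vague convergence. Every weak limit therefore yields an invelope pair for $\kappa W$, and Lemma 3 identifies it. ∎

We now apply Lemma 6 with $h=h_n$, so that $m(h_n)^2=h_n/n$, and with
$$N_n(a)=M_n(a)+\int_0^a(b_n-\beta_n).$$
By (1), $\Pi(\Gamma_0+N_n)=\hat\theta_n-\beta_n$, so $\tilde f_n=f_n$.

*The bias.* By (E4), the integral term has oscillation at most $C\varepsilon_nm(\ell)$ within distance $\ell\ge h_n$ of $a_0$. In view of (6), it is negligible in both (N1) and (N2).

*Condition (N2).* Split $\ell\ge Rh_n$ into dyadic blocks. By (5) and (6),
$$E\,\omega_{M_n}(Rh_n)^2\le C\sum_{i\ge0}(2^iR)^{-3}+\frac Cn,\tag{8}$$
where the last term accounts for $\ell>\ell_0$.

*Condition (N1).* The following calculation of the local variance of a one-step primitive is the one used by Westling and Carone (2020) and Ham et al. (2024).

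On $|t|\le R$, the terms $\int\hat\mu_k$ contribute $O_p(h_nn^{-1/2})=o_p(m(h_n))$ to the increments of $M_n$. By (E1)–(E3), and by (4) applied within each fold, replacing $U_i$ by
$$U_{\infty,i}=\frac{Y_i-\mu_\infty(A_i,X_i)}{\pi_\infty(A_i\mid X_i)}$$
changes these increments by $o_p(m(h_n))$. What remains of $w_n$ is $\sqrt n(\mathbb P_n-P)\phi_{n,t}$, where
$$\phi_{n,t}=h_n^{-1/2}U_\infty\{1(A\le a_0+h_nt)-1(A\le a_0)\}.$$

These classes are VC with bounded index, and $P(\phi_{n,s}-\phi_{n,t})^2\le C|s-t|$. Their envelopes have second moment $O(1)$ and fourth moment $O(1/h_n)$. The Lindeberg condition follows because $nh_n=\rho(h_n)^{-2}\to\infty$. By (E3), the covariances converge to $\kappa^2(|s|\wedge|t|)1(st>0)$. The theorem quoted in Section A.2 now gives (N1), and hence $f_n\rightsquigarrow f=\Phi(\kappa W)$.

*Behavior at zero.* If $D(0)=0$, then $D'(0)=0$ and
$$D(t)=\kappa\int_0^tW+O(t^2)\qquad(t\downarrow0).$$
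By scaling and Blumenthal's zero-one law, almost surely $\int_0^tW\le-t^{3/2}$ for arbitrarily small $t>0$. This contradicts $D\ge0$. Thus $D(0)>0$ almost surely, and $f$ is affine near zero.

The conclusions for the value and slope follow by continuous mapping. If $a_0=a^*$, then $\theta_0'(a_0)=0$. Lemma 3(a) and concavity then show that, with probability tending to one, $f_n$ has maximizers, and that they are $O_p(1)$. ∎

### B.6 Proof of Lemma 4

The argument is in the spirit of the Bouleau–Hirsch criterion for absolute continuity. For almost every path, we find a direction along which the functional moves at a nonzero rate, and we show that this is incompatible with an atom.

*Step 1: the normalizer.* We have
$$B_f(\tau)=\tau^{1/2}\int_0^1\{2f(0)-f(\tau s)-f(-\tau s)\}\,ds .$$
By concavity, $B_f(\tau)/\tau^{3/2}$ is nondecreasing, and by Lemma 3(a), $B_f(\tau)\to\infty$. Thus $\tau(f)$ is well defined. The same monotonicity shows that, for concave $\tilde f$,
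$$|B_{\tilde f}(\tau(f))-1|\le\epsilon\le\tfrac12\quad\Longrightarrow\quad|\tau(\tilde f)/\tau(f)-1|\le C\epsilon.\tag{9}$$

*Step 2: explicit perturbations.* Fix $w\in\mathcal W_0$ such that $f=\Phi(w)$ is affine near zero. Choose $R>2\tau(f)$ with $f(\pm R)<f(0)$.

Let $L_1,L_2$ be the chords of $f$, extended to lines, whose endpoints lie in $\operatorname{supp}f''$ on opposite sides of $[-R,R]$. For weights $\gamma_1,\gamma_2\ge0$ summing to one, put
$$L=\sum_i\gamma_iL_i,\qquad e=\sum_i\gamma_i(f-L_i)_+,\qquad f_s=f-se\quad(0\le s<1).$$
The function $e$ has compact support. Also,
$$f_s=(1-s)f+s\sum_i\gamma_i(f\wedge L_i)$$
is concave, with $\operatorname{supp}f_s''\subset\operatorname{supp}f''$. Hence $(f_s,D)$ is the invelope pair of $w-s\int_0^\cdot e$. On $[-R,R]$ we have $f_s=(1-s)f+sL$.

By Lemma 3(a), such chords can have arbitrarily large slopes of either sign, and arbitrarily negative values at zero.

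Choosing the weights so that $L$ is constant gives $T(f_s)=(1-s)^2T(f)$. For $V_j$, note that $B_{f_s}=(1-s)B_f$ on $(0,R]$. By (9),
$$V_j(f_s)-V_j(f)=s\,L^{(j)}(0)\,\tau(f)^{j+1/2}+O(s),$$
where, as $s\downarrow0$, the constant in $O(s)$ can be taken independent of $L$. We may take $|L^{(j)}(0)|$ as large as we wish.

Thus, for $\Lambda=V_0$ or $V_1$, and for $\Lambda=T$ when $T(f)>0$, there is $e$ such that
$$\liminf_{s\downarrow0}\frac{|\Lambda(f_s)-\Lambda(f)|}{s}>0.\tag{10}$$

*Step 3: a Lipschitz bound.* Let $\tilde f$ be concave, with $s$ and $\|\tilde f-f_s\|_2$ small. On a fixed neighborhood of zero, $f_s$ is affine, so $\tilde f-f_s$ is concave there. By Section A.1, its value and slope at zero are bounded by $C\|\tilde f-f_s\|_2$.

Moreover, $\tilde f$ is uniformly close to $f$ on $[-R,R]$, so $\{\tilde f>\tilde f(0)\}\subset[-R,R]$. Together with (9), these facts give
$$|\Lambda(\tilde f)-\Lambda(f_s)|\le C\|\tilde f-f_s\|_2.\tag{11}$$
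Here $C$ may depend on $w$ and $e$, but not on $s$ or $\tilde f$.

*Step 4: no atoms.* Suppose that $\mathcal A=\{w\in\mathcal W_0:\Lambda(\Phi(w))=c\}$ has positive probability, where $c>0$ if $\Lambda=T$.

For a fixed nonzero $\tilde e\in L_2$, Brownian motion is the sum of a Gaussian multiple of $\int_0^\cdot\tilde e$ and an independent remainder. A subset of a line has only countably many points that are isolated from a given side. Hence, for almost every $w\in\mathcal A$, there are $s_i\downarrow0$ with $w-s_i\int_0^\cdot\tilde e\in\mathcal A$. This holds simultaneously for all $\tilde e$ in a countable dense subset of $L_2\setminus\{0\}$.

Take such a path $w$, and let $e$ satisfy (10). By Lemma 3(b) and (11),
$$|\Lambda(f_{s_i})-\Lambda(f)|=\Big|\Lambda(f_{s_i})-\Lambda\Big(\Phi\Big(w-s_i\int_0^\cdot\tilde e\Big)\Big)\Big|\le Cs_i\|e-\tilde e\|_2$$
for large $i$. This contradicts (10) when $\tilde e$ is close enough to $e$.

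Finally, $T(f)=0$ implies $f'(0)=0$ and hence $V_1(f)=0$, which has probability zero. ∎

### B.7 Proof of Theorem 3

*The original statistics.* Since $nh_n\rho(h_n)^2=1$, with probability tending to one we have $\hat h_n=h_n\tau(f_n)$ and
$$V_{1,n}=V_1(f_n),\qquad V_{0,n}=V_0(f_n)+\tau(f_n)^{1/2}\beta_n/\rho(h_n).$$
When $a_0=a^*$, we also have $T_n(a^*)=T(f_n)$.

The three functionals are continuous along concave functions converging locally uniformly to $f$. This follows from (9), Lemma 3(a) and the differentiability of $f$ at zero. By Theorem 2, the statistics therefore converge in law to $V_1(f)$, $V_0(f)$ and $T(f)$ under the respective hypotheses.

*The resampled process.* Let $H_n$ solve $n^*H_n\rho(H_n)^2=1$. Then $H_n\to0$, and (6) together with $\lambda_n\to\infty$ gives $H_n/h_n\to\infty$. For each fixed $R$, eventually
$$\frac{\rho(H_n)}{H_n}\ge\frac{\rho(Rh_n)}{Rh_n}\sim R^{q-1}\frac{\rho(h_n)}{h_n}.$$
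Hence
$$h_n=o(H_n),\qquad\rho(h_n)=o(\rho(H_n)),\qquad\rho(h_n)/h_n=o(\rho(H_n)/H_n).\tag{12}$$

We have $\hat\theta_n^*-\beta_n=\Pi(\Gamma_0+N_n^*)$, where
$$N_n^*=E_n+\lambda_nM_n^*,\qquad E_n(a)=\hat G_n(a)-\beta_na-\Gamma_0(a).$$
We check the conditions of Lemma 6 for $N_n^*$ at scale $H_n$.

By (N2) for the original process, $\omega_{N_n}(H_n)\to_p0$. Work on the event $\omega_{N_n}(H_n)\le c_0$. Lemma 5 gives $\eta_{E_n}(\ell)\le6\eta_{N_n}(2\ell)$ for $H_n\le\ell\le\ell_0/2$. For larger $\ell$, Lemma 2 with $u=0$ and $v=1$ gives $\eta_{E_n}(\ell)\le6\eta_{N_n}(1)$. By (6),
$$\omega_{E_n}(H_n)\le C\,\omega_{N_n}(H_n)\to_p0 .$$
Thus $E_n$ is negligible in both (N1) and (N2).

The bound (8) holds for $\lambda_nM_n^*$ with $(H_n,n^*)$ in place of $(h_n,n)$, which gives (N2).

Given the data, the rescaled increments of $\lambda_nM_n^*$ form a two-sided Gaussian process with independent increments. Its variance at $t>0$ is
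$$\frac1{nH_n}\sum_iU_i^2\,1(a_0<A_i\le a_0+H_nt),$$
and similarly for $t<0$. Consider each fold given the other folds. By (E3), the conditional mean of its contribution converges to $\kappa^2|t|/K$. By (E1) and (E2), the conditional variance is $O(1/(nH_n))$, which tends to zero.

The variance function is monotone on each side of zero, so it converges to $\kappa^2|t|$ in probability, uniformly on compact sets. Representing the process as a time change of a Brownian motion independent of the data gives (N1). It also shows that two conditionally independent resamples converge jointly to independent copies of $\kappa W$.

*The critical values.* By Lemma 6, the rescaled fits from two such resamples converge jointly to independent copies of $f$. By Theorem 2 and (12), the centers $\hat a_n$, $\hat\theta_n(a_0)$ and $\hat\theta_n'(a_0)$ differ from $a^*$, $\theta_0(a_0)+\beta_n$ and $\theta_0'(a_0)$ by amounts that are negligible at scale $H_n$.

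Let $\Lambda_n^*$ and $\Lambda_n^{**}$ be two copies of any one of the resampled statistics. They converge jointly to independent copies of the corresponding limit $\Lambda(f)$. For bounded continuous $\phi$,
$$E\big[E\{\phi(\Lambda_n^*)\mid\text{data}\}^2\big]=E\{\phi(\Lambda_n^*)\phi(\Lambda_n^{**})\}\to\{E\phi(\Lambda(f))\}^2 .$$
The first moment also converges, so $E\{\phi(\Lambda_n^*)\mid\text{data}\}\to_pE\phi(\Lambda(f))$.

By Lemma 4, the limiting distribution functions of $T(f)$ and $|V_j(f)|$ are continuous. The conditional distribution functions therefore converge to them uniformly, in probability. It follows that the critical values are $O_p(1)$ and that each coverage probability tends to $1-\alpha$.

*The lengths.* The bounds in (b) and (c) follow from $\hat h_n/h_n\rightsquigarrow\tau(f)>0$. For (a),
$$T_n(a^*\pm Rh_n)\rightsquigarrow\int\{f-f(\pm R)\}_+^2,$$
and the limit tends to infinity with $R$. The interval $\mathcal I_n^{\rm opt}$ contains $\hat a_n=a^*+O_p(h_n)$. It therefore lies within $[a^*-Rh_n,a^*+Rh_n]$ with probability arbitrarily close to one, for $R$ and then $n$ large. ∎

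### B.8 Proof of Proposition 1

Put $h=\epsilon h_n$, and let $\theta_n=\theta_0\wedge L$, where
$$L(a)=\theta_0(a^*+h)+\frac{\psi(h)}{2h}(a-a^*-h).$$
The curve $\theta_n$ is concave and has the unique maximizer $a^*+h$. Obtain $Q_n$ by adding $(\theta_n-\theta_0)(a)$ to each potential outcome $Y^a$.

As $n\to\infty$,
$$\frac{(\theta_0-L)(a^*+ht)}{\rho(h)}\to\frac{c_+(3-t)}2-g(t).$$
These functions are concave, and the limit is positive only on a bounded interval. Hence $\|\theta_n-\theta_0\|_2^2\le Ch\rho(h)^2$. Since $\rho(\epsilon h_n)\le\epsilon\rho(h_n)$, the Kullback–Leibler divergence between the two $n$-sample laws is at most $C\epsilon^3$.

By Pinsker's inequality, under the true distribution $\mathcal J_n$ contains both $a^*$ and $a^*+h$ with asymptotic probability at least $1-2\alpha-C\epsilon^{3/2}$. ∎
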